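\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bb}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\parindent0 in
\parskip 1 em
\title{On the Rationality of the Weil-Petersson Chern Numbers of Calabi-Yau Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be the moduli space of a deformation class of polarized Calabi-Yau manifolds, and let $\omega$ and $\Theta$ be the K\"ahler form and the curvature of its Weil-Petersson metric. We use the normalizations under which rationality makes sense: $\omega$ is the first Chern form of the Hodge line bundle, and for an invariant polynomial $f$ with rational coefficients, $f(\Theta)$ means $f$ evaluated at $\bb\Theta$. Thus $f(\Theta)$ is a rational polynomial in the Chern forms. We give a short proof of the following result.

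\begin{theorem}\label{main}
For every such $f$ and every integer $l\geq 0$, the integral
\[
\int_M f(\Theta)\wedge\omega^l
\]
converges absolutely, and its value is rational. The same holds for the integral of this form over any irreducible subvariety of $M$.
\end{theorem}

The statement for $M$ is the main theorem announced by Lu and Natsukawa~\cite{LN}. (Their note also mentions a criterion for incompleteness, which we do not discuss.) The volume had been treated by Lu-Sun~\cite{LS} and Todorov~\cite{To2}, and the powers of the Ricci form in~\cite{LS}. The general case was proved by Lu and Douglas~\cite{LD}. They extend the Hodge bundles by the nilpotent orbit theorem, divide a neighborhood of infinity into cones, and build a smooth connection adapted to the $SL_2$-orbit theorem of several variables on each cone. The work of Cattani-Kaplan-Schmid~\cite{CKS} and Koll\'ar~\cite{Ko} on Chern forms of Hodge bundles also rests on the $SL_2$-orbit theorem. So does the shorter treatment of finiteness and of the first Chern class by Liu-Yin~\cite{LY}, which quotes those two papers.

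Our proof uses neither orbit theorem. It needs no weight filtration, no estimate of a connection matrix, and no extension of the Hodge filtration. The idea is that each Chern number is read off from the volumes of a single manifold $Y$, a fiber product of projectivized Hodge bundles. This manifold carries two K\"ahler forms. One is made from the Hodge metric and has finite volume by the Schwarz lemma. The other is the restriction of an integral K\"ahler form on an ambient projective manifold. They differ by $\partial\bar\partial$ of a slowly growing function, and Stokes' theorem shows that their volumes agree. By Bishop's theorem on analytic sets of finite volume, $Y$ is then algebraic, and the common volume is its degree.

The ingredients have known sources. The estimates of \S\ref{hodge} go back to Griffiths-Schmid~\cite{GS}, Borel and Schmid~\cite{Sc}, and Deligne~\cite{De}; for the Schwarz lemma we use the computation of Simpson~\cite{Si}. Lemma~\ref{volume} is a smooth version of the monotonicity of Monge-Amp\`ere masses~\cite[Theorem 1.16]{BEGZ}. Lemma~\ref{segre} is due to Mourougane~\cite{Mo}; see also~\cite{Gu,Di}. We include the proofs of all these lemmas. The closest work in method is that of Xia~\cite{Xi}, who obtains Chern-Weil formulas for singular metrics from projective bundles and non-pluripolar products (see~\cite{BBHJ} for line bundles). Deducing algebraicity from growth conditions is also a classical idea (cf.~\cite{CG}). What we add is that one identity between volumes of smooth forms does the work of both the extension of the Hodge bundles and the Chern-Weil formula.

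In \S\ref{pre} we list the results that we quote. In \S\ref{hodge} we estimate the Hodge metric, in \S\ref{vol} we prove two lemmas on volumes, and in \S\ref{rat} we prove the theorem.

\section{Preliminaries}\label{pre}

We write $dd^c=\bb\partial\bar\partial$. The letter $C$ denotes a positive constant that may change from line to line.

{\bf The moduli space.} Let $n$ be the dimension of the Calabi-Yau manifolds. The primitive $n$-th cohomology of a polarized family is a flat bundle $(H,\nabla)$ with a lattice $H_\Z$, a Hodge filtration $F^p$ and a Hodge metric $h$. Put $L=F^n$ and $H^{p,n-p}=F^p/F^{p+1}$. We use the following foundational facts.
\begin{enumerate}
\item (Viehweg~\cite{Vi}) $M$ is quasi-projective. It is a quotient of a quasi-projective Hilbert scheme which carries a polarized family.
\item (Tian~\cite{Ti}, Todorov~\cite{To1}) The polarized Kuranishi spaces, which are the orbifold charts of $M$, are smooth. On them $\omega=c_1(L,h)$, and there is a holomorphic isometry
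\begin{equation}\label{tian}
TM\cong L^{-1}\otimes H^{n-1,1}.
\end{equation}
\item (Griffiths~\cite{Gr}) The Hodge decomposition identifies $H$, smoothly and isometrically, with $\bigoplus H^{p,n-p}$. If $\nabla^h$ is the Chern connection of this sum, then
\begin{equation}\label{griffiths}
\nabla=\nabla^h+\theta+\theta^*,\qquad
(\nabla^h)^2=-\theta\wedge\theta^*-\theta^*\wedge\theta,
\end{equation}
where $\theta$ is a holomorphic $1$-form with values in the endomorphisms of the sum which lower $p$ by one.
\end{enumerate}

Let $S\subset M$ be an irreducible subvariety of dimension $m\geq1$, for example $M$ itself. Choose a subvariety of the Hilbert scheme which is generically finite and dominant over $S$. After shrinking it, we get a quasi-projective manifold $U$ which carries a family and is a finite covering of a dense Zariski open subset of $S$. After a further finite covering, which is again quasi-projective, the monodromy acts trivially on $H_\Z/3H_\Z$. The integral over $U$ is a positive integer multiple of the integral over $S$, so it suffices to work on $U$. (Counting $S$ with its orbifold multiplicity only introduces another rational factor.) We keep the notation $TM$, $\omega$, $\Theta$ for the pull-backs to $U$. By Hironaka's theorem, $U=X\setminus D$, where $X$ is a projective manifold and $D=\sum D_j$ has simple normal crossings.

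{\bf The Poincar\'e metric.} Let $\sigma_j$ be the defining section of $D_j$. Choose smooth metrics such that $\rho_j=-\log|\sigma_j|^2\geq1$, and set
\[
\rho=2+\sum\rho_j .
\]
The function $\rho$ is proper on $U$, and each $dd^c\rho_j$ extends smoothly to $X$. Let $\omega_0$ be a K\"ahler form on $X$ with integral class, and put
\[
\omega_P=\omega_0-\sum dd^c\log\rho_j
=\omega_0-\sum\frac{dd^c\rho_j}{\rho_j}
+\bb\sum\frac{\partial\rho_j\wedge\bar\partial\rho_j}{\rho_j^2}.
\]
Replacing $\omega_0$ by a large integer multiple, we may assume that $\omega_P\geq\omega_0/2$.

Cover $X$ by finitely many coordinate polydiscs in which $U$ is $(\Delta^*)^a\times\Delta^{m-a}$, and whose \emph{inner parts} $\{\max|z_j|<1/2\}$ still cover $X$. By the last formula, $\omega_P$ is equivalent on each inner part to the product of the Poincar\'e metrics of the factors. In particular, $\int_U\omega_P^m<\infty$.

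{\bf Analytic sets.} Finally, we quote a general theorem of complex analysis.

\begin{theorem}[Bishop~\cite{Bi}; see also {\cite[\S18.3]{Ch}}]\label{bishop}
Let $Z$ be a compact Hermitian manifold and $A$ an analytic subset. Let $Y$ be a closed analytic subset of $Z\setminus A$ of pure dimension $N$ and of finite $2N$-dimensional volume. Then the closure $\overline Y$ is an analytic subset of $Z$ of pure dimension $N$.
\end{theorem}

\section{Estimates of the Hodge metric}\label{hodge}

\begin{lemma}\label{schwarz}
On each chart $(\Delta^*)^a\times\Delta^{m-a}$, the form $\theta$ is bounded with respect to $h$ and the Poincar\'e metric. Hence the curvature of each $H^{p,n-p}$ is bounded on $U$ with respect to $h$ and $\omega_P$.
\end{lemma}

{\bf Proof.} Pull $\theta$ back by a holomorphic map $\Delta\to U$ and write it as $A\,dt$. Since $A$ is holomorphic, the curvature formula in~\eqref{griffiths} gives, wherever $A\neq0$,
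\[
\partial_t\partial_{\bar t}\log|A|^2
\geq\frac{\langle[[A,A^*],A],A\rangle}{|A|^2}
=\frac{|[A,A^*]|^2}{|A|^2}\geq c|A|^2 .
\]
Here $c>0$ depends only on the rank of $H$: the matrix $A$ is nilpotent, and the compact set of nilpotent matrices of norm one contains no normal matrix. The Ahlfors-Schwarz lemma gives $|A(0)|^2\leq2/c$. Every Poincar\'e unit vector of the chart is the derivative at $0$ of a holomorphic map from $\Delta$, so $\theta$ is bounded. The second assertion follows from~\eqref{griffiths}.
\qed

\begin{lemma}\label{growth}
The flat bundle $H$ extends to a holomorphic vector bundle $\overline H$ on $X$ such that, for any smooth metric $g$ on $\overline H$,
\[
\rho^{-C}g\leq h\leq\rho^{C}g .
\]
\end{lemma}

{\bf Proof.} Pass to the universal cover of a chart by putting $z_j=e^{2\pi\sqrt{-1}w_j}$ for $j\leq a$. A flat section $v\neq0$ satisfies $\nabla^hv=-(\theta+\theta^*)v$. By Lemma~\ref{schwarz},
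\begin{equation}\label{lip}
\bigl|\log\|v(w)\|_h-\log\|v(w')\|_h\bigr|\leq C\,{\rm dist}(w,w')
\end{equation}
for the Poincar\'e distance, with $C$ independent of $v$.

The commuting monodromy operators act on flat sections by $(T_jv)(w)=v(w+e_j)$. As ${\rm Im}\,w_j\to\infty$, we have ${\rm dist}(w,w+e_j)\to0$. Applying~\eqref{lip} to an eigenvector, we see that every eigenvalue of $T_j$ has modulus one. Thus $(T_j-I)/3$ is an integer matrix of spectral radius at most $2/3$. Its powers tend to zero, so it is nilpotent. Therefore $\log T_j$ is defined and nilpotent, and
\[
\tilde v(w)=\Bigl(\exp\bigl(-\textstyle\sum w_j\log T_j\bigr)v\Bigr)(w)
\]
is a single-valued holomorphic section of $H$.

A point of the inner part has a lift with $0\leq{\rm Re}\,w_j<1$. This lift satisfies $|w_j|\leq C\rho$ and lies within distance $C\log\rho$ of a fixed base point. The matrices $\exp(\pm\sum w_j\log T_j)$ are polynomial in $w$. So~\eqref{lip} gives
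\begin{equation}\label{norm}
\rho^{-C}|v|\leq\|\tilde v\|_h\leq\rho^C|v|,
\end{equation}
where $|\cdot|$ is a fixed norm on the space of flat sections.

A basis of flat sections thus gives a frame $\tilde v_1,\tilde v_2,\dots$ on each inner part. By~\eqref{norm}, the transition matrices between these frames, and their inverses, are $O(\rho^C)$. They are holomorphic and locally square integrable near $D$, so they extend holomorphically across $D$. This defines $\overline H$ (it is Deligne's extension), and~\eqref{norm} is the required estimate.
\qed

\section{Two lemmas on volumes}\label{vol}

\begin{lemma}\label{volume}
Let $Y$ be a complex manifold of dimension $N$, and let $\rho:Y\to[2,\infty)$ be smooth and proper. Let $\alpha,\beta$ be K\"ahler forms on $Y$ such that $\pm dd^c\rho\leq C\alpha$ and $\pm dd^c\rho\leq C\beta$. Suppose that $\alpha-\beta=dd^cu$, where $u$ is smooth and $|u|\leq C\log\rho$. Then
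\[
\int_Y\alpha^N=\int_Y\beta^N\in(0,\infty].
\]
\end{lemma}

{\bf Proof.} For small $\epsilon>0$, the function $\psi=\epsilon\rho-u$ has compact sublevel sets, and the form
\[
\beta_\epsilon=\alpha+dd^c\psi=\beta+\epsilon\,dd^c\rho
\]
satisfies $0\leq\beta_\epsilon\leq(1+C\epsilon)\beta$. Let $\chi$ be a smooth convex function with $\chi(t)=0$ for $t\leq-1$ and $\chi(t)=t$ for $t\geq1$. For $R>0$, put
\[
\gamma=\alpha+dd^c\chi(\psi-R)
=(1-\chi')\alpha+\chi'\beta_\epsilon+\chi''\,\bb\partial\psi\wedge\bar\partial\psi\geq0 .
\]
Then $\gamma=\alpha$ on $\{\psi<R-1\}$, while $\gamma-\beta_\epsilon$ is $dd^c$ of the compactly supported function $\chi(\psi-R)-(\psi-R)$. By Stokes' theorem,
\[
\int_{\{\psi<R-1\}}\alpha^N\leq\int_Y\gamma^N=\int_Y\beta_\epsilon^N
\leq(1+C\epsilon)^N\int_Y\beta^N .
\]
Let $R\to\infty$ and then $\epsilon\to0$. The opposite inequality follows by symmetry.
\qed

Let $(E,h)$ be a Hermitian holomorphic bundle of rank $r$, and let $K$ be $\bb$ times its curvature. The Segre forms are defined by
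\[
\sum_{j\geq0}s_j(E)=\det(I+K)^{-1},\qquad s_j(E)=0\quad(j<0).
\]
The Chern forms and the Segre forms are integer polynomials in each other. On the bundle $\PP(E)$ of lines in $E$, the Chern form of $\mathcal O(1)$ is $\xi=dd^c\log\|v\|_h^2$, where $v$ is a local holomorphic frame of the tautological line. Trivialize $E$ by a holomorphic frame which is normal at a point $x$. At all points of the fiber over $x$ we then have
\begin{equation}\label{taut}
\xi=\omega_{FS}-\frac{\langle Kv,v\rangle}{\|v\|^2},
\qquad\text{where}\quad\int_{\PP^{r-1}}\omega_{FS}^{r-1}=1 .
\end{equation}

\begin{lemma}\label{segre}
The integral of $\xi^{r-1+j}$ along the fibers of $\PP(E)$ is $s_j(E)$.
\end{lemma}

{\bf Proof.} For $j<0$ the fiber integral vanishes for reasons of degree. For $j\geq0$, by~\eqref{taut}, it equals
\[
\binom{r-1+j}{j}\int_{\PP^{r-1}}
\left(\frac{\langle -Kv,v\rangle}{\|v\|^2}\right)^{j}\omega_{FS}^{r-1}.
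\]
Suppose first that $K$ is a numerical matrix. By Schur's lemma, the average of the orthogonal projections onto the lines $\mathbb C v^{\otimes j}\subset{\rm Sym}^j\mathbb C^r$ is the identity divided by $\binom{r-1+j}{j}$. So the expression equals ${\rm tr}\,{\rm Sym}^j(-K)$, which is the part of degree $j$ of $\det(I+K)^{-1}$. This is a polynomial identity in the entries of $K$, so it remains true when they are $2$-forms.
\qed

\section{The rationality of the integrals}\label{rat}

The next theorem involves no Hodge theory.

\begin{theorem}\label{general}
For $1\leq i\leq k$, let $V_i$ be a holomorphic vector bundle on $X$ with a smooth metric $g_i$. Let $E_i\subset V_i|_U$ be a holomorphic subbundle of rank $r_i\geq1$, given only over $U$, with a metric $h_i$. Assume that
\begin{enumerate}
\item[(a)] the curvature of $h_i$ is bounded with respect to $h_i$ and $\omega_P$;
\item[(b)] $\rho^{-C}g_i\leq h_i\leq\rho^Cg_i$ on $E_i$.
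\end{enumerate}
Then every $(m,m)$-form which is a rational polynomial in the Chern forms of the $(E_i,h_i)$ is absolutely integrable on $U$, and its integral is rational.
\end{theorem}

{\bf Proof.} By (a), every polynomial of degree $(m,m)$ in these Chern forms and $\omega_P$ is bounded by $C\omega_P^m$, and hence is absolutely integrable. Since bundles may be repeated in the list, it remains to prove that
\begin{equation}\label{goal}
\int_U s_{j_1}(E_1)\wedge\cdots\wedge s_{j_k}(E_k)\in\mathbb Q
\qquad(j_i\geq0,\ \ j_1+\cdots+j_k=m).
\end{equation}
Consider
\[
Y=\PP(E_1)\times_U\cdots\times_U\PP(E_k)\ \subset\
Z=\PP(V_1)\times_X\cdots\times_X\PP(V_k).
\]
The manifold $Z$ is compact, and $Y$ is a closed submanifold of $Z|_U$ of dimension $N=m+\sum(r_i-1)$. Let $\xi_i$ and $\eta_i$ be the Chern forms of $\mathcal O(1)$ on $\PP(E_i)$ and $\PP(V_i)$ defined by $h_i$ and $g_i$. We omit pull-backs from the notation. By~\eqref{taut} and (a), there is an integer $b>0$ such that all the forms $\xi_i+b\omega_P$ and $\eta_i+b\omega_0$ are K\"ahler on $\PP(E_i)$ and $\PP(V_i)$, respectively.

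Let $t=(t_0,\dots,t_k)$ be positive integers with $t_0>b(t_1+\cdots+t_k)$. Then
\[
\alpha=t_0\omega_P+\sum t_i\xi_i,\qquad\beta=t_0\omega_0+\sum t_i\eta_i
\]
are K\"ahler forms on $Y$ and $Z$, respectively, and the class of $\beta$ is integral. We compute the volume of $\alpha$ in two ways.

First, integrate the positive form $\alpha^N$ along the fibers of $Y\to U$. By~\eqref{taut}, the fiber integral of a monomial in the $\xi_i$ is the product of the fiber integrals of its factors. So Lemma~\ref{segre} gives
\begin{equation}\label{poly}
\int_Y\alpha^N=P(t):=\sum_{e_0+\cdots+e_k=N}
\frac{N!\,t_0^{e_0}\cdots t_k^{e_k}}{e_0!\cdots e_k!}
\int_U\omega_P^{e_0}\wedge\bigwedge_{i=1}^k s_{e_i-r_i+1}(E_i).
\end{equation}
All the coefficients of the polynomial $P$ are finite, as noted above.

Second, on $Y$ we have $\alpha-\beta=dd^cu$, where
\[
u(x,[v_1],\dots,[v_k])=-t_0\sum_j\log\rho_j(x)
+\sum_i t_i\log\frac{\|v_i\|^2_{h_i}}{\|v_i\|^2_{g_i}} .
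\]
By (b), $|u|\leq C\log\rho$. The function $\rho$ is proper on $Y$. Moreover, $\pm dd^c\rho\leq C\omega_0$, and both $\alpha$ and $\beta$ dominate $\omega_0/2$. Therefore Lemma~\ref{volume} applies, and
\[
\int_Y\beta^N=\int_Y\alpha^N=P(t)<\infty .
\]
Thus $Y$ has finite volume in the compact K\"ahler manifold $(Z,\beta)$. By Theorem~\ref{bishop}, $\overline Y$ is a compact analytic set of pure dimension $N$. Its nowhere dense analytic subset $\overline Y\setminus Y$ has measure zero, so
\[
P(t)=\int_{\overline Y}\beta^N=\langle[\beta]^N,[\overline Y]\rangle\in\Z .
\]

The allowed values of $t$ contain a product of $k+1$ sets of $N+1$ integers each. By Lagrange interpolation, the coefficients of $P$ are rational. Taking $e_0=0$ and $e_i=r_i-1+j_i$ in~\eqref{poly} gives~\eqref{goal}.
\qed

{\bf Proof of Theorem~\ref{main}.} Consider the holomorphic subbundles
\[
L\subset\overline H|_U,\qquad E=L\wedge F^{n-1}\subset\Lambda^2\overline H|_U
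\]
with the metrics induced by $h$. Both satisfy (b) by Lemma~\ref{growth}. Since $L$ has rank one, the wedge product gives a holomorphic isometry $L\otimes H^{n-1,1}\cong E$. Hence both satisfy (a) by Lemma~\ref{schwarz}. By~\eqref{tian}, $TM\cong L^{-2}\otimes E$ as Hermitian holomorphic bundles on $U$, so
\[
\bb\Theta=K_E-2c_1(L,h)\,I,\qquad\omega=c_1(L,h).
\]
Therefore $f(\Theta)\wedge\omega^l$ is a rational polynomial in the Chern forms of $L$ and $E$. Apply Theorem~\ref{general} to its component of degree $(m,m)$.
\qed

\begin{remark}
The value of the integral is also the expected one. If the $E_i$ in Theorem~\ref{general} extend to subbundles $\overline E_i\subset V_i$, then $\overline Y$ is the fiber product of the $\PP(\overline E_i)$. Comparing coefficients in $P(t)=\langle[\beta]^N,[\overline Y]\rangle$ shows that~\eqref{goal} is the corresponding Segre number of the $\overline E_i$. For $L$ and $E$, the nilpotent orbit theorem supplies such extensions, and one recovers the identification with Chern numbers proved in~\cite{LD}. This is not needed for Theorem~\ref{main}.
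\end{remark}

\end{document}
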